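\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\K}{\mathbb K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\sG}{\mathsf G}
\newcommand{\sT}{\mathsf T}
\newcommand{\sB}{\mathsf B}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{Distance trees and pinned simplices over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime, and equip $\Fp^2$ with an anisotropic quadratic
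form. We show that, for every tree with $j$ leaves, a set $E\subseteq\Fp^2$
with
\[
 |E|\ge Cp^{\frac54-\frac{3}{4j+4}}\log^2p
\]
realizes a positive proportion of all assignments of lengths to the edges.
Thus every tree has an Erd\H os--Falconer exponent smaller than $5/4$. The
result extends to nonsplit forms in all even dimensions. We also find the
exact exponent, pinned and unpinned, for each connected graph that contains a
cycle and has rigid blocks. It equals $2-1/(v-1)$, where $v$ is the number of
vertices in the largest block. In particular, the exponent for pinned
triangles is $3/2$. The pinned conjecture for a single distance is not proved
here.
\end{abstract}

\section{Introduction}

A finite graph prescribes which distances to measure among several points.
The Erd\H os--Falconer problem for the graph is to decide how large a set must
be before these measurements take a positive proportion of their possible
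values. For one edge this is the problem of Iosevich and Rudnev \cite{IR}.
Pham, Shen, Tran and Xue \cite{PSTX} have settled it, up to logarithmic
factors, in even dimensions over prime fields. Once several edges meet at a
vertex, one needs to know about the distances from individual points, and
much less is understood.

\subsection{Distance graphs and previous results}

Let $Q$ be a quadratic form on a vector space over $\Fp$, where $p$ is an odd
prime. For a graph $\sG$ and a set $E$ of vectors, put
\[
 \Delta_{\sG}(E)=\bigl\{\bigl(Q(\phi(u)-\phi(w))\bigr)_{uw\text{ an edge of }\sG}
 \;:\;\phi\colon V(\sG)\to E\bigr\}.
\]
If $\sG$ has a root and $x\in E$, the pinned set $\Delta_{\sG,x}(E)$ is defined
using only the maps that send the root to $x$. For one edge we write
$\Delta_x(E)$. The notation $U\ll V$ means $U\le CV$, where $C$ depends only on
the parameters shown as subscripts.

In the plane, the pinned conjecture states that $|E|\ge p^{1+\varepsilon}$
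forces $|\Delta_x(E)|\gg_\varepsilon p$ for some $x\in E$. It would give the
exponent one for every tree. Murphy, Petridis, Pham, Rudnev and Stevens
\cite{MPPRS} reached the pinned exponent $5/4$, and Pham, Senger and Tran
\cite{PST} carried their result over to trees. For $4p<|E|<p^{5/4}$, the bound
in \cite{MPPRS} is $\max_{x\in E}|\Delta_x(E)|\gg|E|^{4/3}p^{-2/3}$.

For planar triangles, Bennett, Hart, Iosevich, Pakianathan and Rudnev
\cite{BHIPR} obtained the exponent $8/5$. For two triangles sharing a vertex,
Aksoy, Iosevich and McDonald \cite{AIM} obtained $12/7$. These two results are
not limited to prime fields.

\subsection{Main distance theorems}

\begin{theorem}\label{thm:trees}
Let $\sT$ be a tree with $k$ edges and $j\ge2$ leaves. Let $Q$ be a
nondegenerate quadratic form of Witt index $m-1$ on $\Fp^{2m}$. There is an
absolute constant $C$ such that every $E\subseteq\Fp^{2m}$ with
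\[
 |E|\ge Cp^{\,m+\frac{j-2}{4j+4}}\log^2p
\]
satisfies $|\Delta_{\sT}(E)|\gg_{\sT}p^k$.
\end{theorem}

In the plane, the hypothesis on $Q$ says that $Q$ is anisotropic. An example
is $x_1^2+x_2^2$ with $p\equiv3\pmod4$. For trees with three, four and five
leaves, the planar exponents are $17/16$, $11/10$ and $9/8$.

The next result is sharp. A \emph{block} of a graph is a maximal connected
subgraph with no cut vertex of its own. A graph on $v$ vertices is
\emph{rigid} if the map from $(\mathbb R^2)^v$ that records the squared
lengths of its edges has generic rank $2v-3$. Single edges and complete graphs
are rigid. Set
\[
 \tau_3=p^{3/2}\sqrt{\log p},\qquad \tau_v=p^{2-\frac1{v-1}}\quad(v\ge4).
\]

\begin{theorem}\label{thm:blocks}
Let $Q$ be an anisotropic form on $\Fp^2$. Let $\sG$ be a connected rooted
graph whose blocks are rigid and whose largest block has $v\ge3$ vertices. Put
$r=\sum_{\sB}(2|V(\sB)|-3)$, the sum being over the blocks.
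\begin{enumerate}
\item For every $E\subseteq\Fp^2$, all but $O_{\sG}(\tau_v)$ points $x\in E$
satisfy $|\Delta_{\sG,x}(E)|\gg_{\sG}p^r$.
\item One always has $|\Delta_{\sG}(E)|\ll_{\sG}p^r$. If
$n=o(p^{2-1/(v-1)})$, there are sets $E$ of size $n$ with
$|\Delta_{\sG}(E)|=o(p^r)$.
\end{enumerate}
\end{theorem}

The threshold is therefore determined up to a constant when $v\ge4$, and up to
a factor $\sqrt{\log p}$ when $v=3$. Pinned triangles, and two triangles
sharing a vertex, both have exponent $3/2$.

One ingredient of Theorem~\ref{thm:trees} improves the bound of \cite{MPPRS}
in the intermediate range.

\begin{theorem}\label{thm:isosceles}
Let $Q$ be an anisotropic form on $\Fp^2$, and let $E\subseteq\Fp^2$ satisfy
$p\log p\le|E|\le p^{5/4}$. Then
\[
 |\{(x,a,b)\in E^3:Q(x-a)=Q(x-b)\}|\ll|E|^{7/3}p^{-1/6}.
\]
Hence $|\Delta_x(E)|\gg|E|^{2/3}p^{1/6}$ for at least half of the points
$x\in E$.
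\end{theorem}

\begin{remark}
These results fall short of the pinned conjecture, and they do not lower the
exponent $5/4$ for a single pinned distance. The bound in
Theorem~\ref{thm:isosceles} reaches $p$ only at $|E|=p^{5/4}$, and the planar
exponents in Theorem~\ref{thm:trees} tend to $5/4$ as $j$ grows. We do not
expect them to be optimal for $j\ge3$.
\end{remark}

\subsection{The main incidence tool}

Write $I(X,\cL)$ for the number of incidences between a point set $X$ and a
line set $\cL$. The incidence theorem of \cite{PSTX} requires
$|\cL|<p^2/6$. Larger families are treated there by sampling, at the cost of a
factor $|E|/p$ in the number of rich rigid motions. We cannot afford this
factor, so we replace the restriction on $|\cL|$ by a joint one.

\begin{theorem}\label{thm:incidence}
Let $X$ be a set of $M$ points and $\cL$ a set of $N$ lines in $\Fp^3$, with
at most $s$ of the lines in any plane. If $M^2N\le p^8$, then
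\[
 I(X,\cL)\ll M^{1/2}N^{3/4}+(MNs)^{1/2}+M+N.
\]
\end{theorem}

The hypothesis $M^2N\le p^8$ says that the random count $MN/p^2$ does not
exceed the first term.

\subsection{Background and main ideas}

Let $E\subseteq\Fp^2$ have $n$ points. Join $(x,x')$ and $(y,y')$ in
$E\times E$ when $Q(x-y)=Q(x'-y')$, and let $\Gamma$ be the adjacency matrix.
Two copies of a tree with the same edge lengths form a homomorphism from the
tree to this graph. For a tree with $j$ leaves, the number of homomorphisms is
controlled by the norm of $\Gamma$ on $\ell^j$. We need this norm to be
$O(n^2/p)$.

Each edge of $\Gamma$ comes from a rigid motion, as in the work of Elekes and
Sharir \cite{ES} and Guth and Katz \cite{GK}. Motions that match
$O(n^2/p^2)$ points contribute an acceptable amount on every $\ell^j$. For the
remaining part of $\Gamma$ we have two estimates. On $\ell^2$,
Theorem~\ref{thm:incidence} gives a norm smaller than $n^2/p$ by a factor of
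about $n/p$. On $\ell^\infty$, after some points are removed,
Theorem~\ref{thm:isosceles} gives a norm larger than $n^2/p$ by a factor
$O(p^{5/6}n^{-2/3})$. At $n=p^{5/4}$ the loss disappears while the gain is
still a power of $p$. Interpolation therefore gives an exponent below $5/4$
for every finite $j$.

The algebraic input to Theorem~\ref{thm:incidence} comes from \cite{PSTX},
which builds on Lewko's method \cite{Lewko}. Section~\ref{sec:incidence}
follows \cite[Section~8]{PSTX}, with two changes. We iterate on incidences
instead of rich points, and we bound the terms that depend on the
characteristic by a variance estimate of the type used by Vinh \cite{Vinh}.
The proof of Theorem~\ref{thm:isosceles} is the bisector argument of
\cite{LSZ,MPPRS}, combined with Lewko's theorem and our bound for rich
motions. Counting simplices by moments over the motion group is due to
\cite{BHIPR}. Rigidity was brought into this circle of problems in
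\cite{CIMP}, and pinned estimates were glued along trees in \cite{OT,PST}.

Section~\ref{sec:prelim} states the results that we quote.
Section~\ref{sec:incidence} proves Theorem~\ref{thm:incidence}, and
Section~\ref{sec:motions} applies it to rigid motions.
Theorems~\ref{thm:isosceles}, \ref{thm:blocks} and \ref{thm:trees} are proved
in Sections~\ref{sec:isosceles}, \ref{sec:blocks} and \ref{sec:trees},
respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Incidence theorems}

\begin{lemma}[{\cite[Theorem~1]{Lewko}}]\label{lem:lewko}
In a plane over any field of characteristic $p$, there are at most
$3(MN)^{2/3}+M+N+2MN/p$ incidences between $M$ points and $N$ lines.
\end{lemma}

\begin{lemma}[{\cite[Corollary~1.6]{PSTX}}]\label{lem:small}
The estimate of Theorem~\ref{thm:incidence} holds for every $M$ when
$N<p^2/6$.
\end{lemma}

We use Rudnev's point--plane theorem \cite{Rudnev} in the restricted form
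stated in \cite[Section~3.5]{MPPRS}.

\begin{lemma}\label{lem:rudnev}
There is an absolute constant $c>0$ with the following property. Take
$N\le cp^2$ points and $N$ planes in $\mathbb P^3(\Fp)$. Call a line heavy if
it contains more than $\mu$ of the points or lies in more than $\mu$ of the
planes. The number of incident pairs $(h,\Pi)$ for which no heavy line
$\lambda$ satisfies $h\in\lambda\subset\Pi$ is $O(N^{3/2}+\mu N)$.
\end{lemma}

\subsection{Direction curves and exceptional lines}

Here we work over $\Fb$ with finitely many lines of the form
$t\mapsto(t,at+b,ct+f)$. The \emph{direction} of such a line is $(a,c)$, and
its \emph{lift} is $t\mapsto(t,at+b,ct+f,a,c)$. A polynomial $P(x,y,z,a,c)$ has
\emph{radial order at least $m$} at $u\in\Fb^3$ if $t^m$ divides
$P(u+t(1,a,c),a,c)$ in $\Fb[a,c,t]$. Both lemmas below concern a finite point
set $X$ and a chosen set of incidences between $X$ and the lines.

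\begin{lemma}[{\cite[Proposition~4.2]{PSTX}}]\label{lem:curve}
Suppose that $X$ is nonempty, that each point has a chosen incidence, and that
each line has at least $T$ chosen incidences. Let $1\le d<p$, $e\ge0$ and
$m\ge2$ be integers with
\[
 \binom{d+3}3\binom{e+2}2>|X|\sum_{i=0}^{m-1}\binom{e+i+2}2,
 \qquad T>1+\frac{2d-2}{m-1}.
\]
Then at some point of $X$ the chosen directions lie on a plane curve of degree
at most $e+m-1$.
\end{lemma}

\begin{lemma}[{\cite[Theorem~7.2 and Lemma~5.4]{PSTX}}]\label{lem:removal}
Suppose that there are $N$ lines, and let $d\ge1$ and $e\ge100$ be integers
with $d+e<p$. Assume the following.
\begin{enumerate}
\item Some nonzero polynomial of degree at most $d$ in $(x,y,z)$ and at most
$e$ in $(a,c)$ has radial order at least $2e$ on $X$, and vanishes on the lift
of each line that has a chosen incidence.
\item At each point of $X$, the chosen directions are smooth points of a
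reduced plane curve of degree at most $e$.
\end{enumerate}
Then one can remove at most $96d^2(e+1)^2$ lines, together with
$O(N(1+d/e)+e^2|X|)$ further chosen incidences, so that the following holds.
Each line that still has a chosen incidence is assigned one plane containing
it, and the remaining chosen incidences at any point involve at most $e$
assigned planes.
\end{lemma}

This is the case $m_0=2e$, $m_1=e$ of the cited theorem. We have also removed
the incidences whose direction is a smooth flex of a nonlinear component. By
the cited lemma, there are at most $3e^2$ of these at each point.

\subsection{Rigid motions and extraction}

All anisotropic binary forms over $\Fp$ are equivalent. In planar arguments we
therefore identify $\Fp^2$ with $\K=\mathbb F_{p^2}$ and take $Q(z)=z\bar z$,
where $\bar z=z^p$. A \emph{motion} is a map $z\mapsto uz+w$ with $Q(u)=1$. The
motions form a group $G$, and the stabilizer $G_x$ of a point has $p+1$
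elements. A motion that is not a translation fixes exactly one point, and we
call it a \emph{rotation}. If $Q(x-y)=Q(x'-y')\ne0$, exactly one motion sends
$(x,y)$ to $(x',y')$.

\begin{lemma}[{\cite[Section~9.1]{PSTX}}]\label{lem:ES}
The rotations can be identified with the points of $\Fp^3$ in such a way that
the sets $\ell_{a,b}=\{g:ga=b\}$, for $(a,b)\in\K^2$, are distinct lines. For
$E\subseteq\K$, a plane contains at most $|E|$ of the lines $\ell_{a,b}$ with
$a,b\in E$.
\end{lemma}

\begin{lemma}[{\cite[Theorem~1.1]{PSX}; see \cite[Lemma~10.1]{PSTX}}]
\label{lem:extraction}
Let $Q$ be a nondegenerate form of Witt index $m-1$ on $\Fp^{2m}$. Every
nonempty $E\subseteq\Fp^{2m}$ contains an isometric copy of a subset of the
anisotropic plane of size $\gg\min\{|E|/p^{m-1},p^2\}$.
\end{lemma}

\section{Proof of the incidence estimate}\label{sec:incidence}

Let $X,\cL,M,N,s$ be as in Theorem~\ref{thm:incidence}, with $M,N\ge1$. We
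first bound the incidences outside an exceptional set of lines. The theorem
will follow by applying the same bound to the exceptional set.

\begin{lemma}\label{lem:step}
Let $e\ge100$ be an integer, put $d=\lceil4(Me)^{1/3}\rceil$, and suppose that
$d+e<p$. There is a set $\cE\subseteq\cL$ with $|\cE|\le96d^2(e+1)^2$ and
\[
 I(X,\cL\setminus\cE)\ll N\Bigl(1+\frac de\Bigr)+e^2M+(eM)^{2/3}(sN)^{1/3}
 +(MNs)^{1/2}+\frac{MN}{p^2}.
\]
\end{lemma}

\begin{proof}
Choose coordinates over $\Fb$ in which every line has the form required by
Lemmas~\ref{lem:curve} and \ref{lem:removal}. Put $e'=\lfloor e/4\rfloor$ and
$T=2+\lceil2d/(e'-1)\rceil$, so that $T\ll1+d/e$. We have
$\binom{d+3}3>10Me$ and
\[
 \sum_{i=0}^{e'-1}\binom{e'+i+2}2\le4e'\binom{e'+2}2.
\]
Thus the numerical hypotheses of Lemma~\ref{lem:curve}, with parameters
$(d,e',e')$, hold for every subset of $X$.

Start with all incidences and repeat the following step until none is left.
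If some line has between $1$ and $T-1$ current incidences, discard them.
Otherwise apply Lemma~\ref{lem:curve} to the points and lines that still
occur. It gives a point whose current directions lie on a reduced curve of
degree at most $e$. Move the incidences at that point to a list, and record
the curve.

Now discard from the list each incidence whose direction is a singular point
of its recorded curve. This removes at most $e^2$ incidences per point. Then
discard the listed incidences of each line that has fewer than $T$ of them.
The total number discarded is at most $2TN+e^2M$. The rest are our chosen
incidences, and points with no chosen incidence are ignored.

Consider the polynomials of degree at most $d$ in $(x,y,z)$ and at most $e$ in
$(a,c)$. The coefficient of $t^i$ in $P(u+t(1,a,c),a,c)$ has degree at most
$e+i$. Radial order $2e$ at $u$ therefore amounts to at most
\[
 \sum_{i=0}^{2e-1}\binom{e+i+2}2\le\binom{3e+2}3\le9e\binom{e+2}2
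\]
linear conditions. As $\binom{d+3}3>10Me$, some nonzero $P$ satisfies them at
every point of $X$. Its restriction to the lift of a line with chosen
incidences has degree at most $d$, and has at least $2eT>d$ zeros counted with
multiplicity. This restriction is therefore zero, and
Lemma~\ref{lem:removal} applies. Let $\cE$ be the set of lines that it
removes.

For each assigned plane $\Pi$, let $\cL_\Pi$ be the set of lines assigned to
it, and let $X_\Pi$ be the set of points of their remaining incidences. A plane
containing two lines of $\cL$ is defined over $\Fp$ in the original
coordinates. Hence $|\cL_\Pi|\le s$, and
\[
 \sum_\Pi|X_\Pi|\le eM,\qquad\sum_\Pi|\cL_\Pi|\le N,\qquad
 \sum_\Pi|\cL_\Pi|^2\le sN.
\]
By Lemma~\ref{lem:lewko} and H\"older's inequality, the number of remaining
incidences is
\begin{equation}\label{eq:planes}
 \ll(eM)^{2/3}(sN)^{1/3}+eM+N+\frac1p\sum_\Pi|X_\Pi||\cL_\Pi|.
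\end{equation}

It remains to bound the last term. If $|\cL_\Pi|=1$, then $|X_\Pi|\le p$, so
these planes contribute at most $N$. The other planes are defined over $\Fp$.
There are $p(p^2+p+1)$ planes in $\Fp^3$. Each point lies in $p^2+p+1$ of
them, and each pair of distinct points in $p+1$. Expanding the square gives
\[
 \sum_{\Pi\subset\Fp^3}\Bigl(|X\cap\Pi|-\frac Mp\Bigr)^2
 =p^2M-\frac{M^2}p\le p^2M.
\]
By Cauchy--Schwarz, these planes contribute at most $MN/p^2+(MNs)^{1/2}$ to
the last term of \eqref{eq:planes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:incidence}]
Fix $\eta=10^{-3}$ and a constant $C_0$ with $\eta C_0^{3/8}\ge100$. We first
dispose of two cases. If $N\le C_0p^2$, split $\cL$ into $O(1)$ sets of fewer
than $p^2/6$ lines and use Lemma~\ref{lem:small}. If $M^2\le N$, then
$I(X,\cL)\le N+M^2\le2N$, because two points determine a line.

In all other cases put $e=\lfloor\eta N^{3/8}M^{-1/4}\rfloor$, and define $d$
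as in Lemma~\ref{lem:step}. Since $M\le p^3$ and $N>C_0p^2$, we have
$e\ge100$. Since $N<M^2$ and $M^2N\le p^8$, we have
\[
 e\le\eta(M^2N)^{1/8}\le\eta p,\qquad
 d\le5(Me)^{1/3}\le5\eta^{1/3}(M^2N)^{1/8}\le p/2.
\]
So $d+e<p$, and Lemma~\ref{lem:step} applies. From
$de\le5\eta^{4/3}N^{1/2}$ we get $|\cE|\le N/2$.

Each of $Nd/e$, $e^2M$ and $MN/p^2$ is $O(M^{1/2}N^{3/4})$, and
\[
 (eM)^{2/3}(sN)^{1/3}\le
 \bigl(M^{1/2}N^{3/4}\bigr)^{1/3}\bigl((MNs)^{1/2}\bigr)^{2/3}.
\]
Consequently
\begin{equation}\label{eq:halving}
 I(X,\cL\setminus\cE)\ll M^{1/2}N^{3/4}+(MNs)^{1/2}+N.
\end{equation}
The pair $(X,\cE)$ satisfies the hypotheses of the theorem with the same $s$.
Repeat the argument until one of the two initial cases occurs. The number of
lines is at least halved each time, so the bounds \eqref{eq:halving} sum
geometrically.
\end{proof}

\section{Rich motions and the equal-distance matrix}\label{sec:motions}

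In this section $E\subseteq\K$ has $n\ge p$ points. For $g\in G$ put
\[
 m(g)=|\{a\in E:ga\in E\}|.
\]
For a set $Y$ of rotations and a set $S\subseteq E^2$, let $I(Y,S)$ be the
number of pairs $(g,(a,b))\in Y\times S$ with $ga=b$.

\begin{lemma}\label{lem:restricted}
There is an absolute constant $C_1\ge1$ such that
$I(Y,S)\le C_1(n|Y||S|)^{1/2}$ whenever $|Y|\le p^4/n$.
\end{lemma}

\begin{proof}
Put $M=|Y|$ and $N=|S|\le n^2$. Then $M^2N\le p^8$, so Lemma~\ref{lem:ES} and
Theorem~\ref{thm:incidence} give
\[
 I(Y,S)\ll(nMN)^{1/2}+M+N.
\]
We also have $I(Y,S)\le pN\le nN$ and $I(Y,S)\le nM$. The last two terms may
therefore be replaced by $\min\{M,nN\}$ and $\min\{N,nM\}$. Both are at most
$(nMN)^{1/2}$.
\end{proof}

Put $K_0=2C_1n^2/p^2$, and let $Z$ be the set of rotations with
$m(g)\ge K_0$.

\begin{lemma}\label{lem:tail}
For $K\ge K_0$, at most $C_1^2n^3/K^2$ rotations satisfy $m(g)\ge K$. In
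particular, $|Z|\le p^4/n$. Moreover,
\begin{equation}\label{eq:moments}
 \sum_{g\in Z}m(g)^k\ll_k
 \begin{cases}
 np^2,&k=1,\\
 n^3\log p,&k=2,\\
 n^{k+1},&k\ge3,
 \end{cases}
\end{equation}
and
\begin{equation}\label{eq:energy}
 \sum_{g\in G}m(g)^2\ll\frac{n^4}p+n^3\log p.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be any set of at most $p^4/n$ rotations with $m(g)\ge K$.
Lemma~\ref{lem:restricted}, with $S=E^2$, gives
\[
 |Y|\le\frac{C_1^2n^3}{K^2}\le\frac{p^4}{4n}<\Bigl\lfloor\frac{p^4}n\Bigr\rfloor.
\]
There are thus fewer than $\lfloor p^4/n\rfloor$ such rotations, and we may
take $Y$ to be all of them. This proves the first two claims. Summing
dyadically over $K_0\le K\le n$ gives \eqref{eq:moments}.

For \eqref{eq:energy}, note that $\sum_{g\in G}m(g)=(p+1)n^2$. The rotations
outside $Z$ therefore contribute at most $(p+1)n^2K_0$. The sum of $m(g)$ over
the translations is $n^2$, so they contribute at most $n^3$.
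\end{proof}

Let $\Gamma_E$ be the symmetric matrix indexed by $E^2$ whose entry at
$((x,x'),(y,y'))$ is $1$ if $Q(x-y)=Q(x'-y')$, and $0$ otherwise. Write
$\nu_x(t)=|\{a\in E:Q(x-a)=t\}|$, and let $\|\cdot\|_j$ denote the operator
norm on $\ell^j$.

\begin{proposition}\label{prop:operator}
If $\sum_t\nu_x(t)^2\le R$ for every $x\in E$, then for every $j\ge2$,
\[
 \|\Gamma_E\|_j\ll\frac{n^2}p+(n\log^2p)^{2/j}R^{1-2/j}.
\]
\end{proposition}

\begin{proof}
Since $Q$ is anisotropic, a nonzero entry off the diagonal has $x\ne y$. It
thus determines one motion $g$ with $gx=x'$ and $gy=y'$. Let $\Gamma_0$ consist
of the entries for which $g$ is a rotation outside $Z$, and put
$\Gamma_1=\Gamma_E-\Gamma_0$. There are $p$ rotations sending $x$ to $x'$. The
row and column sums of $\Gamma_0$ are therefore at most $pK_0$, and
$\|\Gamma_0\|_j\ll n^2/p$.

The row of $\Gamma_E$ at $(x,x')$ has sum $\sum_t\nu_x(t)\nu_{x'}(t)\le R$. So
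$\|\Gamma_1\|_\infty\le R$. By the Riesz--Thorin theorem, it is enough to prove
\begin{equation}\label{eq:L2}
 \|\Gamma_1\|_2\ll n\log^2p.
\end{equation}

Let $B$ be the incidence matrix between $Z$ and $E^2$. Let $J$ have entry $1$
when $x'-x=y'-y$, and $0$ otherwise. Entrywise,
$0\le\Gamma_1\le J+B^{\top}B$. The matrix $J$ is a direct sum of all-one
blocks of size at most $n$, so $\|J\|_2\le n$.

To bound $B$, take a nonnegative function $f$ on a set of $D$ elements, with
values $f_1\ge\dots\ge f_D$, and put $f_{D+1}=0$. Then
$f=\sum_i(f_i-f_{i+1})1_{S_i}$ for sets $S_i$ of size $i$, and
\[
 \sum_i(f_i-f_{i+1})\sqrt i=\sum_if_i\bigl(\sqrt i-\sqrt{i-1}\bigr)
 \le(1+\log D)^{1/2}\Bigl(\sum_if_i^2\Bigr)^{1/2}.
\]
Decompose in this way a function on $Z$ and a function on $E^2$. Since
$|Z|\le p^4/n$, Lemma~\ref{lem:restricted} applies to each pair of level sets.
It gives $\|B\|_2\ll n^{1/2}\log p$, and \eqref{eq:L2} follows.
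\end{proof}

\section{Bisectors and isosceles triangles}\label{sec:isosceles}

Let $E\subseteq\K$ have $n$ points, where $p\log p\le n\le p^{5/4}$. We may
assume that $p$ is large. By a \emph{curve} we mean a line or a circle of
nonzero radius. Two distinct curves have at most two common points. Put
$\mu=4\sqrt n$, and call a curve \emph{rich} if it contains more than $\mu$
points of $E$.

For any $q\le2\sqrt n$ rich curves $C$, inclusion--exclusion gives
\[
 n\ge\sum_C|C\cap E|-q^2\ge\frac12\sum_C|C\cap E|,
\]
and hence $q\le\sqrt n/2$. So there are at most $\sqrt n/2$ rich curves
altogether, and
\begin{equation}\label{eq:rich}
 \sum_{C\text{ rich}}|C\cap E|\le2n.
\end{equation}

Call an ordered pair of distinct points of $E$ \emph{ordinary} if no rich curve
contains both. For a line $\ell$, let $w(\ell)$ be the number of ordinary pairs
whose perpendicular bisector is $\ell$.

\begin{lemma}\label{lem:bisector}
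We have $\sum_\ell w(\ell)^2\ll n^3p^{-1/2}$.
\end{lemma}

\begin{proof}
We use the kinematic model of \cite{MPPRS}. Every motion can be written as
$z\mapsto(\alpha z+\beta)/\bar\alpha$ with $\alpha\ne0$, and
$(\alpha,\beta)\in\K^2$ is unique up to a factor in $\Fp^\times$. This
identifies $G$ with the complement of the line $\alpha=0$ in
$\mathbb P^3(\Fp)$. Composition is given by
\[
 (\alpha,\beta)(\alpha',\beta')=(\alpha\alpha',\alpha\beta'+\beta\bar\alpha'),
\]
so left and right multiplications are projective transformations.

Consider the subgroups $H$ of two kinds: the stabilizer of a point, and the
group of translations in one direction. Each is the intersection of $G$ with a
projective line, and every motion belongs to one of them. Hence a projective
line through $h\in G$ meets $G$ in a coset $Hh$.

Suppose that $\sigma$ and $\gamma\sigma$ are reflections, where
$1\ne\gamma\in H$. Then $\sigma\gamma\sigma=\gamma^{-1}$. If $H=G_o$, this
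forces $\sigma$ to fix $o$. If $H$ consists of translations, it forces the axis
of $\sigma$ to be perpendicular to them. In both cases,
\begin{equation}\label{eq:orbits}
 \text{$\sigma$ preserves each $H$-orbit, and a product of two such
 reflections lies in $H$.}
\end{equation}

The sum $\sum_\ell w(\ell)^2$ counts ordinary pairs $(a,b)$ and $(c,d)$ such
that one reflection $\sigma$ sends $(a,c)$ to $(b,d)$. The case $a=c$
contributes at most $n^2$. Now fix $t\ne0$ and consider the case $Q(a-c)=t$.
Choose $z_0$ with $Q(z_0)=t$, and put
\[
 U_t=\{g\in G:g(0),g(z_0)\in E\}.
\]
This set is in bijection with the ordered pairs in $E$ at distance $t$.

Let $\rho(z)=u_0\bar z$, with $u_0=z_0/\bar z_0$, be the reflection fixing $0$
and $z_0$. An isometry $z\mapsto u\bar z+y$ is a reflection exactly when
$u\bar y+y=0$. Thus $g\rho$ is a reflection exactly when $g$ lies in the plane
$\Pi_0=\{u_0\bar\beta+\beta=0\}$.

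Let $g,h\in U_t$ correspond to $(a,c)$ and $(b,d)$. The only
orientation-reversing isometry sending $(a,c)$ to $(b,d)$ is $h\rho g^{-1}$.
It is conjugate to $g^{-1}h\rho$, so it is a reflection exactly when
$h\in g\Pi_0$. The planes $g\Pi_0$ are distinct. Indeed, otherwise some
$\gamma\ne1$ would make $\gamma\sigma$ a reflection for every reflection
$\sigma$, contrary to \eqref{eq:orbits}. Our quadruples therefore give
distinct incidences between $|U_t|$ points and $|U_t|$ planes.

We claim that Lemma~\ref{lem:rudnev} counts all of them. Let $\lambda$ be a
line with $h\in\lambda\subset g\Pi_0$, and write $\lambda\cap G=Hh$. Then
$\gamma\sigma$ is a reflection for every $\gamma\in H$. By \eqref{eq:orbits},
the distinct points $a$ and $b$ lie in one $H$-orbit $C$. This orbit is a
curve on which $H$ acts freely, and $|C\cap E|\le\mu$ because $(a,b)$ is
ordinary.

The map $\gamma h\mapsto\gamma b$ sends $\lambda\cap U_t$ injectively into
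$C\cap E$. Next, let $g'\in U_t$ satisfy $\lambda\subset g'\Pi_0$. The
reflection $\sigma'=h\rho g'^{-1}$ also satisfies \eqref{eq:orbits}, so
$\sigma'\sigma\in H$. The point $g'(0)=\sigma'b=\sigma'\sigma a$ lies in
$C\cap E$, and it determines $\sigma'$, and hence $g'$. So $\lambda$ contains
at most $\mu$ of the points and lies in at most $\mu$ of the planes. This
proves the claim.

Two distinct circles meet in at most two points, so $|U_t|\ll n^{3/2}=o(p^2)$.
Lemma~\ref{lem:rudnev} now gives
\[
 \sum_\ell w(\ell)^2\ll n^2+\sum_{t\ne0}\bigl(|U_t|^{3/2}+\mu|U_t|\bigr).
\]
We have $\sum_t|U_t|\le n^2$, and
$\sum_t|U_t|^2\le\sum_gm(g)^2\ll n^4/p$ by \eqref{eq:energy}. By
Cauchy--Schwarz, the right side is $O(n^3p^{-1/2}+n^{5/2})$. This suffices,
as $n\ge p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isosceles}]
There are $n^2$ triples with $a=b$. Next consider the triples in which
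$a\ne b$ lie on a rich curve $C$. If $C$ is not a circle centred at $x$, then
$x$, $C$ and $a$ determine $b$. If it is, then $C$ determines $x$. By
\eqref{eq:rich}, each case gives at most $2n^2$ triples.

The number of other triples is $\sum_\ell i(\ell)w(\ell)$, where
$i(\ell)=|\ell\cap E|$. Put $\kappa=8n^{1/3}p^{-1/6}$, and note that
$\kappa\ge8n/p\ge8$. Lines with $i(\ell)\le\kappa$ contribute at most
$\kappa n^2$. Since $w(\ell)\le n$, rich lines contribute at most $2n^2$.

For $\kappa\le q\le\mu$, Lemma~\ref{lem:lewko} shows that the number of lines
with $i(\ell)\ge q$ is $O(n^2/q^3+n/q)=O(n^2/q^3)$. Hence
\[
 \sum_{\kappa<i(\ell)\le\mu}i(\ell)^2\ll n^2/\kappa.
\]
By Cauchy--Schwarz and Lemma~\ref{lem:bisector}, the total number of triples is
\[
 \ll\kappa n^2+\bigl(n^5p^{-1/2}\kappa^{-1}\bigr)^{1/2}\ll n^{7/3}p^{-1/6}.
\]
It follows that at least half of the points $x\in E$ satisfy
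\begin{equation}\label{eq:good}
 \sum_t\nu_x(t)^2\ll n^{4/3}p^{-1/6}.
\end{equation}
For these points, $|\Delta_x(E)|\ge n^2/\sum_t\nu_x(t)^2\gg n^{2/3}p^{1/6}$.
\end{proof}

\section{Pinned simplices and graphs with rigid blocks}\label{sec:blocks}

We treat one rigid graph first and then glue the blocks together. Throughout,
$p$ may be taken large in terms of the graph, since the assertions are trivial
for bounded $p$. In particular, $\tau_3\le\tau_4\le\cdots$.

\begin{proposition}\label{prop:rigid}
Let $\sB$ be a rooted rigid graph on $k+1\ge2$ vertices. If $E\subseteq\K$ has
$n\ge\tau_{\max\{3,k+1\}}$ points, then some $x\in E$ satisfies
$|\Delta_{\sB,x}(E)|\gg_{\sB}p^{2k-1}$.
\end{proposition}

\begin{proof}
A rotation belongs to only one stabilizer. Separating the identity, the
rotations outside $Z$ and those in $Z$, we get
\[
 \sum_{x\in E}\sum_{g\in G_x}m(g)^k\le n^{k+1}+npK_0^k+\sum_{g\in Z}m(g)^k
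 \ll_k\frac{n^{2k+1}}{p^{2k-1}}.
\]
The last step uses \eqref{eq:moments} and the lower bound on $n$. Fix $x\in E$
with $\sum_{g\in G_x}m(g)^k\ll_kn^{2k}/p^{2k-1}$, and translate so that $x=0$.
This sum bounds the number of pairs of tuples in $E^k$ that lie in a common
$G_0$-orbit. By Cauchy--Schwarz, any set of at least $n^k/2$ tuples in $E^k$
meets $\gg_kp^{2k-1}$ orbits.

We now pass from orbits to edge lengths. Place the root at $0$, and regard the
edge lengths as quadratic polynomials in the $2k$ remaining coordinates. For
the form $x_1^2+x_2^2$, rigidity and translation invariance give a nonzero
Jacobian minor of order $2k-1$ with integer coefficients. It stays nonzero
modulo large $p$. Over $\Fb$ this form is equivalent to $Q$. So there are
$2k-1$ edges whose Jacobian for $Q$ has a nonzero maximal minor $D$.

A nonzero polynomial of bounded degree has $O(p)$ zeros in $\Fp^2$. Applying
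this to one point at a time, we see that $D$ vanishes on $O_k(pn^{k-1})$ tuples
of $E^k$. This is fewer than $n^k/2$.

Fix the lengths of the $2k-1$ chosen edges. By B\'ezout's inequality, the
resulting subvariety of $\Fb^{2k}$ has at most $2^{2k-1}$ irreducible
components. A tuple in $E^k$ on this variety with $D\ne0$ lies on exactly one
component, and that component is a curve. The tuple has a nonzero entry, which
has nonzero norm. Its orbit under $\mathrm{SO}(Q)(\Fb)$ is therefore a closed
irreducible curve, and it equals the component. If two such tuples lie in the
same orbit, the linear map between them is determined by the image of that
entry, so it belongs to $G_0$.

Thus, among the tuples with $D\ne0$, each vector of edge lengths arises from at
most $2^{2k-1}$ orbits of $G_0$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
We prove (i) for all connected rooted graphs whose blocks are rigid and have at
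most $v$ vertices. We use induction on the number of blocks, a single vertex
being the trivial case. Write $r(\sG)$ for the exponent $r$ of $\sG$.

Suppose that the root is a cut vertex. Then $\sG$ is the union of two smaller
rooted graphs $\sG_1$ and $\sG_2$ that share only the root, and
\[
 \Delta_{\sG,x}(E)=\Delta_{\sG_1,x}(E)\times\Delta_{\sG_2,x}(E).
\]
The claim follows from the induction hypothesis.

Otherwise the root lies in a single block $\sB$. At each other vertex $u$ of
$\sB$ hangs a graph $\sG_u$ rooted at $u$, possibly a single vertex. By
induction there is a set $E'\subseteq E$ with
$|E\setminus E'|\ll_{\sG}\tau_v$ such that
\[
 |\Delta_{\sG_u,y}(E)|\gg_{\sG}p^{r(\sG_u)}
 \qquad\text{for all $u$ and all $y\in E'$.}
\]
Let $c$ be the implied constant of Proposition~\ref{prop:rigid}, and let $F$ be
the set of $x\in E'$ with $|\Delta_{\sB,x}(E')|<cp^{r(\sB)}$. Then
$|F|<\tau_v$, since otherwise the proposition applied to $F$ would give a
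contradiction.

For $x\in E'\setminus F$, choose one realization in $E'$ of each element of
$\Delta_{\sB,x}(E')$. Each realization can be extended over the graphs $\sG_u$
independently. This gives
$|\Delta_{\sG,x}(E)|\gg_{\sG}p^{r(\sB)+\sum_ur(\sG_u)}=p^{r(\sG)}$.

For (ii), we have $|\Delta_{\sG}(E)|\le\prod_{\sB}|\Delta_{\sB}(E)|$. The group
$G$ has more than $p^3$ elements and acts freely on nonconstant tuples. Hence
$|\Delta_{\sB}(E)|\ll p^{2|V(\sB)|-3}$, which proves the first claim. Now let
$E$ consist of $n$ points of $\{1,\dots,\lceil\sqrt n\rceil\}^2\subset\Fp^2$.
Then $|E-E|\le16n$. By translation invariance, the largest block satisfies
$|\Delta_{\sB}(E)|\le(16n)^{v-1}=o(p^{2v-3})$.
\end{proof}

\section{Trees in even-dimensional quadratic spaces}\label{sec:trees}

The following consequence of H\"older's inequality explains why the exponent
depends only on the number of leaves.

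\begin{lemma}\label{lem:hom}
Let $\Gamma$ be a symmetric nonnegative matrix indexed by a finite set $W$, and
let $\sT$ be a tree with $k$ edges and $j\ge2$ leaves. Then
\[
 \sum_{\phi\colon V(\sT)\to W}\ \prod_{uw\text{ an edge}}\Gamma(\phi(u),\phi(w))
 \le|W|\,\|\Gamma\|_j^{\,k}.
\]
\end{lemma}

\begin{proof}
Put $\beta=\|\Gamma\|_j$. By symmetry and interpolation,
$\|\Gamma\|_q\le\beta$ for $j/(j-1)\le q\le j$. Give $W$ the uniform
probability measure, which does not change these norms.

Root $\sT$ at a leaf. For each other vertex $u$, consider the subtree formed by
$u$ and its descendants. Let $k(u)$ be its number of edges, and let $i(u)$ be
the number of leaves of $\sT$ that it contains. Then $1\le i(u)\le j-1$. Define
functions on $W$ by $F_u=1$ if $u$ is a leaf, and otherwise by
$F_u=\prod_w\Gamma F_w$, where $w$ runs over the children of $u$. In the latter
case $i(u)=\sum_wi(w)$. Induction and H\"older's inequality give
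\[
 \|F_u\|_{L^{j/i(u)}}\le\prod_w\|\Gamma F_w\|_{L^{j/i(w)}}\le\beta^{k(u)}.
\]
If $u$ is the child of the root, the sum in the lemma equals
$|W|\,\|\Gamma F_u\|_{L^1}$. This is at most
$|W|\,\|\Gamma F_u\|_{L^{j/(j-1)}}\le|W|\beta^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
We may assume that $p$ is large in terms of $\sT$. Put
\[
 \theta=\frac{j-2}{4j+4},\qquad n=\lceil p^{1+\theta}\log^2p\rceil.
\]
As $\theta<1/4$, we have $2p\le p\log p\le n\le p^{5/4}$. If $C$ is large
enough, Lemma~\ref{lem:extraction} shows that $E$ contains an isometric copy of
an $n$-point subset of $\K$.

Let $A$ consist of the points of this subset that satisfy \eqref{eq:good}.
Then $n/2\le|A|\le n$. The numbers $\nu_x(t)$ can only decrease when they are
computed in $A$. Proposition~\ref{prop:operator} therefore applies to $A$ with
\[
 R\ll n^{4/3}p^{-1/6}=\frac{n^2}p\cdot p^{5/6}n^{-2/3}
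 \le\frac{n^2}p\cdot p^{\frac1{2j+2}}.
\]
We also have $n\log^2p\le(n^2/p)\,p^{-\theta}$. Consequently
\[
 \|\Gamma_A\|_j\ll\frac{n^2}p
 \Bigl(1+p^{-\frac{2\theta}j+\frac{j-2}{j(2j+2)}}\Bigr)\ll\frac{n^2}p,
\]
because the exponent of $p$ in the bracket is zero.

A map $V(\sT)\to A^2$ is a pair of maps $V(\sT)\to A$. Its term in
Lemma~\ref{lem:hom}, with $\Gamma=\Gamma_A$, is $1$ if the two maps give the
same edge lengths, and $0$ otherwise. There are thus
$O_{\sT}(n^2(n^2/p)^k)$ such pairs. By Cauchy--Schwarz,
\[
 |\Delta_{\sT}(E)|\ge|\Delta_{\sT}(A)|\gg_{\sT}
 \frac{n^{2k+2}}{n^2(n^2/p)^k}=p^k.\qedhere
\]
\end{proof}

\end{document}
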